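\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\SetKwFor{RepTimes}{repeat}{times}{end}
\SetAlgorithmName{Procedure}{procedure}{List of Procedures}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cost}{\mathrm{cost}}

\title{The Randomized Competitive Ratio of Weighted $k$-server\\
on Uniform Metrics is $(0.1302\ldots+o(1))\cdot2^k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the weighted $k$-server problem, each server pays its own weight for every unit of distance it travels. On uniform metrics, the randomized competitive ratio of this problem was known to lie between $\Omega(2^k)$ (Ayyadevara and Chiplunkar, 2021) and $20^k$ (Hwang, 2026). We determine the ratio up to a factor of $1+o(1)$. It equals $(\lambda+o(1))\cdot2^k$, where $\lambda=0.13021\ldots$ is given by an explicit recurrence. Our lower bound is asymptotically twice that of Ayyadevara and Chiplunkar, and our matching algorithm works for arbitrary weights and any number of points. We also show that the randomized competitive ratio of generalized $k$-server on weighted uniform metrics is $(\mu+o(1))\cdot2^k$, where $\mu=0.46869\ldots$. In particular, that problem is strictly harder for large $k$.
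\end{abstract}

\section{Introduction}

The $k$-server problem, introduced by Manasse, McGeoch, and Sleator~\cite{MMS}, asks an online algorithm to manage $k$ servers in a metric space. Points are requested one after another, and a server must visit each requested point before the next one is revealed. The algorithm pays for the distance that its servers travel.

A randomized algorithm is \textit{$c$-competitive} if its expected cost on every request sequence is at most $c$ times the offline optimum, plus a constant that does not depend on the sequence. Throughout, the adversary is \textit{oblivious}: the sequence is fixed before the algorithm makes any random choice. The randomized competitive ratio of a problem is the infimum of the values $c$ that can be achieved.

Koutsoupias and Papadimitriou~\cite{KP} gave a deterministic $(2k-1)$-competitive $k$-server algorithm for all metrics, and a recent preprint~\cite{CKZ} reaches the optimal ratio $k$. On uniform metrics the problem is paging, whose randomized competitive ratio is the harmonic number $H(k)$~\cite{FKL,MS}.

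In the weighted $k$-server problem, the servers have weights $w_1\leq\cdots\leq w_k$, and server $i$ pays $w_i$ per unit of distance. One looks for bounds that depend on $k$ alone, so the competitive ratio of the problem refers to the worst choice of weights. For arbitrary metrics, such bounds are known only for $k\leq2$~\cite{Sitters}.

\subsection{Weighted $k$-Server on Uniform Metrics}

On uniform metrics, the deterministic competitive ratio of weighted $k$-server is doubly exponential in $k$. The upper bound is due to Fiat and Ricklin~\cite{FR} (see also~\cite{BEKN}), and the lower bound to Bansal, Eli\'a\v{s}, and Koumoutsos~\cite{BEK}. Memoryless randomized algorithms against adaptive online adversaries also need a doubly exponential ratio~\cite{CV}.

For general randomized algorithms, Ayyadevara and Chiplunkar~\cite{AC} proved a lower bound of $H(n_{k-1})=\Omega(2^k)$, where $n_0,n_1,\ldots$ is the sequence $1,2,4,9,30,256,\ldots$ defined in Section~\ref{sec_prelim}. After partial progress in~\cite{ACS}, Bijoy, Mondal, and Chiplunkar~\cite{BMC} gave an $\exp(O(k^2))$-competitive algorithm, and Hwang~\cite{Hwang} improved the ratio to $20^k$. This left the base of the exponent open. We determine the base, and also the leading constant.

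\begin{theorem}\label{thm_weighted}
The randomized competitive ratio of weighted $k$-server on uniform metrics is $(\lambda+o(1))\cdot2^k$, where $\lambda=\lim_{\ell\to\infty}2^{-\ell}\ln n_\ell=0.13021\ldots$.
\end{theorem}

Since $H(n_{k-1})=\lambda2^{k-1}+O(1)$, the bound of~\cite{AC} is asymptotically half of the true ratio.

In the \textit{generalized $k$-server problem on weighted uniform metrics}~\cite{BEKN}, every server lives in a uniform metric space of its own. A request names one point in each space, and it suffices that one of these points is occupied. The best known bounds for this problem were likewise $\Omega(2^k)$~\cite{AC} and $20^k$~\cite{Hwang}. Here the answer is governed by the sequence $s_0,s_1,\ldots=1,2,6,42,1806,\ldots$, also defined in Section~\ref{sec_prelim}.

\begin{theorem}\label{thm_general}
The randomized competitive ratio of generalized $k$-server on weighted uniform metrics is $(\mu+o(1))\cdot2^k$, where $\mu=\lim_{\ell\to\infty}2^{-\ell}\ln s_\ell=0.46869\ldots$.
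\end{theorem}

\subsection{Comparison with the Earlier Bounds}

Our proofs build on earlier work and depart from it in the following ways.
\begin{enumerate}
\item Our adversary is the recursive adversary of~\cite{AC}, which uses the set-system of~\cite{BEK}, except that every recursive call has a geometrically distributed length. An online algorithm gains nothing from this, but an offline solution can place each server where the harmful calls happen to be short. Every server now contributes to the bound, whereas the bound of~\cite{AC} comes from the heaviest server alone. Adding up contributions of different scales in this way is familiar from unfair metrical task systems~\cite{BKRS,Seiden,BBM}.
\item The algorithms of~\cite{FR,BMC,Hwang} use recursive phases, in which the lighter servers identify candidate points for the next server. Hwang combines the candidates by exponential weights, so that the logarithm of their number enters additively. His analysis still loses a constant factor per server in the phases and in rounding the weights. We use such phases only for the lightest $O(\log\log k)$ servers, where a large loss is harmless, and tune them to report as few candidates as possible. The number of candidates determines the leading constant.
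\item For the other servers we use neither phases nor rounding. We grow a random tree of simulated algorithms and follow a leaf drawn according to nested soft minima. With the right rates, each further server essentially at most doubles the ratio, whatever its weight. Nested soft minima are closely related to the entropic regularizers for trees in~\cite{BCLL,CL,BCR}. Our branching rule is a multiscale relative of Hwang's algorithm for unit weights~\cite{Hwang}, which passes weight from a failing configuration to its one-server repairs. Our restarts play the role of weight sharing in~\cite{HW,BB}.
\end{enumerate}

\section{Preliminaries}\label{sec_prelim}

We treat the two problems together. Server $i$ moves in a set $M_i$ and pays $w_i$ per move, where $0<w_1\leq\cdots\leq w_k$. A request is a tuple $r\in M_1\times\cdots\times M_k$, and a configuration $x$ \textit{serves} $r$ if $x_i=r_i$ for some $i$. This is the \textit{generalized problem}. In the \textit{weighted problem}, all the sets $M_i$ are equal and every request has the form $(p,\ldots,p)$; we identify such a request with the point $p$.

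Let $n_0=s_0=1$, and for $\ell>0$ let
\[n_\ell=\left(\left\lceil\frac{n_{\ell-1}}{2}\right\rceil+1\right)\left(\left\lfloor\frac{n_{\ell-1}}{2}\right\rfloor+1\right)=\left\lfloor\frac{(n_{\ell-1}+2)^2}{4}\right\rfloor,\qquad s_\ell=s_{\ell-1}(s_{\ell-1}+1).\]
The recurrences show that $2^{-\ell}\ln(n_\ell/4)$ and $2^{-\ell}\ln s_\ell$ are non-decreasing, while $2^{-\ell}\ln(n_\ell/4+1)$ and $2^{-\ell}\ln(s_\ell+1)$ are non-increasing. Hence the limits $\lambda$ and $\mu$ exist, and
\begin{equation}\label{eqn_growth}
n_\ell/4\leq e^{\lambda2^\ell}\leq n_\ell/4+1,\qquad s_\ell\leq e^{\mu2^\ell}\leq s_\ell+1.
\end{equation}
The numerical values follow from $n_7=69247362$ and $s_5=3263442$. Put
\begin{align*}
\kappa&=\lambda,& d_\ell&=\lceil n_{\ell-1}/2\rceil+1&&\text{for the weighted problem,}\\
\kappa&=\mu,& d_\ell&=s_{\ell-1}+1&&\text{for the generalized problem.}
\end{align*}
In both cases $\ln d_\ell=\kappa2^{\ell-1}+O(1)$. Theorems~\ref{thm_weighted} and~\ref{thm_general} follow from the next two statements, which hold for both problems.

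\begin{theorem}\label{thm_lower}
The randomized competitive ratio is at least $\kappa2^k-O(k^2)$.
\end{theorem}

\begin{theorem}\label{thm_upper}
For all sufficiently large $k$, all weights, and all sets $M_i$, there is a randomized online algorithm with competitive ratio at most $\kappa2^k\cdot\left(1+O\left(\frac{\log\log k}{\log k}\right)\right)$.
\end{theorem}

For the lower bound we need the following standard form of Yao's principle. It follows by averaging the competitive guarantee over the input and letting $t$ tend to infinity.

\begin{proposition}[Yao's principle]\label{prop_Yao}
Fix the weights and the spaces, and let $A,B>0$. Suppose that for every $t$ there is a random finite request sequence on which every deterministic online algorithm pays at least $At$ in expectation, while the expected optimum is at most $Bt+O(1)$. Then no randomized algorithm has competitive ratio less than $A/B$.
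\end{proposition}

The adversary works with \textit{bundles}. Let $0\leq\ell\leq k$. In the weighted problem, an $\ell$-bundle is a set of $n_\ell$ points, and a configuration \textit{covers} it if some server $i>\ell$ is in the set. In the generalized problem, an $\ell$-bundle is a list of $s_\ell$ tuples $(r_{\ell+1},\ldots,r_k)$, and a configuration covers it if some server $i>\ell$ is at the coordinate $r_i$ of one of the tuples. Thus a $0$-bundle is a single request, which is covered exactly when it is served, and a $k$-bundle is never covered. We take $n_k$ points in the weighted problem, and $|M_\ell|=d_\ell$ in the generalized problem.

The next lemma is proved in Appendix~\ref{app_setsystem}. For the weighted problem, it is the set-system of Bansal et al.~\cite{BEK}.

\begin{lemma}\label{lem_split}
For $1\leq\ell\leq k$ and every $\ell$-bundle $P$, there are $(\ell-1)$-bundles $P^1,\ldots,P^{d_\ell}$ and points $z_1,\ldots,z_{d_\ell}\in M_\ell$ such that the following hold in every configuration.
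\begin{enumerate}
\item If $P$ is not covered, then some $P^j$ is not covered.
\item If server $\ell$ is at $z_j$, then every $P^i$ with $i\neq j$ is covered.
\item If $P$ is covered, then some $P^j$ is covered by a server with index greater than $\ell$.
\end{enumerate}
\end{lemma}

\section{Adversarial Strategy and Analysis}

Let $w_\ell=\beta^{\ell-1}$ for a large integer $\beta$. The input is generated by \textsf{rounds}$(k,P,t)$, where $P$ is a fixed $k$-bundle and $t$ is large. All random choices below are independent.

\medskip
\begin{algorithm}[H]
\caption{\textsf{rounds}$(\ell,P,t)$, for $\ell\geq1$ and an $\ell$-bundle $P$}
Split $P$ into $P^1,\ldots,P^{d_\ell}$ by Lemma~\ref{lem_split}\;
\RepTimes{$t$}{
Draw $j$ uniformly from $\{1,\ldots,d_\ell\}$ and call \textsf{strategy}$(\ell-1,P^j)$\;
}
\end{algorithm}

\begin{algorithm}[H]
\caption{\textsf{strategy}$(\ell,P)$, for an $\ell$-bundle $P$}
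\eIf{$\ell=0$}{
Issue the request $P$\;
}{
Draw $X$ from the exponential distribution with mean $1$\;
Call \textsf{rounds}$(\ell,P,\lceil\beta d_\ell X\rceil)$\;
}
\end{algorithm}
\medskip

We call each iteration of the loop a \textit{round}, and $X$ the \textit{size} of the \textsf{strategy} call. Fix a deterministic online algorithm. As in~\cite{AC}, we first bound a discounted version of its cost: $\cost_\ell$ charges $\min(w_i,\beta^\ell)$ for each move of server $i$.

\begin{lemma}\label{lem_alg}
Let $0\leq\ell\leq k-1$, and condition on any history after which \textsf{strategy}$(\ell,P)$ is called while the algorithm does not cover $P$. Then the expected $\cost_\ell$ of the algorithm during the call is at least $(1-1/\beta)\beta^\ell$.
\end{lemma}

\begin{proof}
For $\ell=0$ some server must move, and this is charged $1$. Let $\ell\geq1$. The number of rounds is geometric, so we may assume that after each round a fresh coin ends the call with probability $\gamma=1-e^{-1/(\beta d_\ell)}\leq1/(\beta d_\ell)$.

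Let $A_j$ be the event that round $j$ takes place and that no server $i>\ell$ has moved in the earlier rounds of the call. Let $q$ be the probability that no server $i>\ell$ moves during the entire call. In that event, $A_j$ holds for the last round $j$, so $q\leq\gamma\sum_j\Pr[A_j]$.

If $A_j$ holds, then $P$ is still uncovered when round $j$ begins. By the first property in Lemma~\ref{lem_split}, this round picks an uncovered bundle with probability at least $1/d_\ell$. The induction hypothesis gives
\[\E[\cost_{\ell-1}]\geq\sum_j\Pr[A_j]\cdot\frac{(1-1/\beta)\beta^{\ell-1}}{d_\ell}\geq q\,(1-1/\beta)\beta^\ell.\]
With probability $1-q$ some server $i>\ell$ moves, and $\cost_\ell$ charges this move $\beta^\ell-\beta^{\ell-1}=(1-1/\beta)\beta^\ell$ more than $\cost_{\ell-1}$ does. Adding the two contributions proves the claim.
\end{proof}

We now construct offline solutions, which may see all the random choices. The notation $O_*(\cdot)$ hides factors that do not depend on $\beta$, $t$, or the sizes of calls. Covered bundles are cheap, for the same reason as in~\cite{AC}.

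\begin{lemma}\label{lem_covered}
Let $\ell\geq1$. From a configuration that covers $P$, the requests of \textsf{rounds}$(\ell,P,t)$ can be served by moving only servers $1,\ldots,\ell$, at expected cost at most $w_\ell+O_*(tw_\ell/\beta)$.
\end{lemma}

\begin{proof}
Take $j$ as in the third property of Lemma~\ref{lem_split} and move server $\ell$ to $z_j$. All of $P^1,\ldots,P^{d_\ell}$ are now covered. If $\ell=1$, nothing more is paid. Otherwise each round consists of at most $\beta d_{\ell-1}+1$ rounds of level $\ell-1$ in expectation, so by induction it costs $O_*(w_{\ell-1})=O_*(w_\ell/\beta)$.
\end{proof}

Say that a number $\rho>0$, independent of $\beta$, is \textit{attainable at level $\ell$} if the following holds. For every $\ell$-bundle $P$, every $t$, and every starting configuration, the requests of \textsf{rounds}$(\ell,P,t)$ can be served by moving only servers $1,\ldots,\ell$, at expected cost at most
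\[\left(\frac1\rho+O_*\left(\frac1\beta\right)\right)\cdot\frac{tw_\ell}{d_\ell}+O_*(w_\ell).\]
Since $d_1=2$, the number $1/2$ is attainable at level $1$.

Let $\phi(d,T)=\E[\min(S_1,\ldots,S_d)]$, where the $S_j$ are independent and each is the sum of a Poisson$(T)$ number of independent exponential variables with mean $1$.

\begin{lemma}\label{lem_window}
Let $\ell\geq2$, and let $\rho$ be attainable at level $\ell-1$. Then $\rho$ is attainable at level $\ell$, and so is $T/(1+\phi(d_\ell,T)/\rho)$ for every $T>0$.
\end{lemma}

\begin{proof}
Suppose server $\ell$ stays at $z_j$, and consider a round whose call has size $X$. If the call is on $P^i$ with $i\neq j$, its bundle is covered, and by Lemma~\ref{lem_covered} its expected cost given $X$ is $O_*((1+X)w_\ell/\beta)$. If the call is on $P^j$, then by attainability its expected cost given $X$ is at most $Xw_\ell/\rho+O_*((1+X)w_\ell/\beta)$. Keeping server $\ell$ at $z_1$ throughout therefore proves the first claim.

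For the second claim, continue the sequence of rounds indefinitely. Give the rounds time stamps from an independent Poisson process of rate $d_\ell$, and cut time into windows of length $T$. Within a window, let $S_j$ be the total size of the calls on $P^j$. These variables are distributed as in the definition of $\phi(d_\ell,T)$. At the start of each window, move server $\ell$ to the point $z_j$ with the least $S_j$. This choice does not depend on the randomness inside the calls, apart from their sizes. Hence the expected cost of a window is at most
\[w_\ell\cdot\left(1+\phi(d_\ell,T)/\rho+O_*(1/\beta)\right).\]
We pay only for the windows that begin before round $t$. Whether a window does so is independent of its contents, and the expected number of such windows is at most $t/(d_\ell T)+1$. The claim follows.
\end{proof}

The right choice of $T$ gains almost $\ln d_\ell$. This is a lower-tail estimate, which we prove in Appendix~\ref{app_load}.

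\begin{lemma}\label{lem_load}
For every sufficiently large $d$ and every $\rho\in[1/2,\,2\ln d]$, there is a $T>0$ such that
\[\frac{T}{1+\phi(d,T)/\rho}\geq\rho+\ln d-3\ln\ln d-1.\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm_lower}]
Let $\ell_0$ be a large absolute constant. Put $\rho_\ell=1/2$ for $\ell<\ell_0$, and $\rho_\ell=\rho_{\ell-1}+\ln d_\ell-3\ln\ln d_\ell-1$ for $\ell\geq\ell_0$. For $\ell\geq\ell_0$ we have
\[\frac12\leq\rho_{\ell-1}\leq\frac12+\sum_{i<\ell}\ln d_i=\kappa2^{\ell-1}+O(\ell)\leq2\ln d_\ell.\]
By Lemmas~\ref{lem_window} and~\ref{lem_load}, each $\rho_\ell$ is therefore attainable at level $\ell$. Moreover, $\rho_k\geq\kappa2^k-O(k^2)$.

A $k$-bundle is never covered, so each round of \textsf{rounds}$(k,P,t)$ picks a bundle that the algorithm does not cover with probability at least $1/d_k$. Since $\cost_{k-1}$ is the true cost, Lemma~\ref{lem_alg} shows that the algorithm pays at least $(1-1/\beta)\,tw_k/d_k$ in expectation. By Proposition~\ref{prop_Yao}, the competitive ratio for these weights is at least $(1-1/\beta)/(1/\rho_k+O_*(1/\beta))$. This tends to $\rho_k$ as $\beta\to\infty$.
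\end{proof}

\section{Online Algorithm and Analysis}

The weights are now arbitrary. We call servers $1,\ldots,b$ \textit{light} and the others \textit{heavy}, where $b$ will be chosen at the end. The light servers are used to find out where a heavy server would have helped. For convenience, we let algorithms move between requests; postponing such moves until the next request never increases the cost.

\begin{definition}\label{def_probe}
Let $1\leq\ell<k$. A \textit{short} (respectively, \textit{long}) \textit{$\ell$-probe} of \textit{width} $N$ and \textit{cost} $C$ is a deterministic online procedure with the following properties, where $\theta=w_\ell$ (respectively, $\theta=w_{\ell+1}$). Starting from any positions, it serves the requests fed to it using servers $1,\ldots,\ell$, and it never pays more than $C\theta$ in total. It may halt after serving a request. If it halts, it outputs functions $\nu_i\colon M_i\to[0,\infty)$, for $i>\ell$, such that:
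\begin{enumerate}
\item[(a)] $\sum_p\nu_i(p)\leq N$, and $\nu_i(p)=0$ unless $p$ is the $i$'th coordinate of a request that was fed to the probe.
\item[(b)] Suppose a solution with all $k$ servers, starting from any configuration, serves the fed requests at cost less than $\theta$, so that each server $i>\ell$ stays at a single point $y_i$. Then $\sum_{i>\ell}\nu_i(y_i)\geq1$.
\end{enumerate}
\end{definition}

The next lemma, proved in Appendix~\ref{app_probes}, is the only part of the upper bound in which the two problems differ.

\begin{lemma}\label{lem_probes}
Let $1\leq b<k$. The weighted problem has a long $b$-probe of width $n_b$ and cost $\exp(O(n_b\log k))$. The generalized problem has a long $b$-probe of width $3s_b$ and cost $\exp(O(b2^b))$.
\end{lemma}

These costs are large. However, the cost of the probe does not get multiplied by the exponential factor in the competitive ratio.

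\begin{proposition}\label{prop_main}
Given a long $b$-probe of width $N\geq e^4$ and cost $C\geq1$, there is a randomized online algorithm with competitive ratio at most
\[2^{k-b}\left(\ln N+O(\ln\ln N)\right)+O(Ck^4N^2).\]
\end{proposition}

\subsection{The Tree of Simulated Algorithms}

Renumber the $m=k-b$ heavy servers as $1,\ldots,m$, and denote their weights by $\omega_1\leq\cdots\leq\omega_m$. The symbols $x_\ell$, $y_\ell$, and $\nu_\ell$ now refer to heavy server $\ell$, and the probe has $\theta=\omega_1$. Define
\[W_\ell=\sum_{i\leq\ell}\omega_i,\qquad\varepsilon=\frac1{\ln N},\qquad\tau_\ell=\ln\frac{2^\ell}{\varepsilon},\qquad a_\ell=\ln N+\sum_{i\leq\ell}(\tau_i+2).\]
The algorithm uses one rate for each heavy server. The rates come from the following lemma, proved in Appendix~\ref{app_soft}.

\begin{lemma}\label{lem_rates}
There are rates $\eta_1\geq\cdots\geq\eta_m>0$ such that
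\begin{equation}\label{eqn_rates}
\eta_\ell\omega_\ell\geq a_\ell+\sum_{i<\ell}(\eta_i-\eta_{i+1})W_i\qquad\text{for }\ell=1,\ldots,m,
\end{equation}
and such that $\eta_1\omega_1\leq a_m$ and $c:=\sum_\ell\eta_\ell\omega_\ell\leq2^m(\ln N+O(\ln\ln N))$.
\end{lemma}

Put $u=1/(m(N+1)\eta_1)$. Then $u\leq1/\eta_\ell$ for all $\ell$, and $u\leq\theta/N$ because $\eta_1\omega_1\geq1$.

We maintain a rooted tree whose root is on level $m$ and whose leaves are all on level $0$. Each leaf $x$ is a simulated algorithm. It keeps its heavy servers at fixed points $x_1,\ldots,x_m$, and it feeds the requests that they do not serve to a probe run by its own light servers. When the probe halts, the leaf starts a new run of it. By property (a), every output of this probe has $\nu_\ell(x_\ell)=0$ for all $\ell$. The tree always satisfies the following invariant: leaves below a common node on level $\ell$ agree on the positions of the heavy servers $\ell+1,\ldots,m$.

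Each leaf has a real \textit{value} $F(x)$. For a node $v$ on level $\ell\geq1$ and a child $v'$ of $v$, define
\[F(v)=-\frac1{\eta_\ell}\ln\sum_{v''\text{ child of }v}e^{-\eta_\ell F(v'')},\qquad\pi(v'\mid v)=e^{-\eta_\ell(F(v')-F(v))}.\]
A node's value is at most the value of each of its children. The numbers $\pi(v'\mid v)$ define a random walk from the root down to a leaf. We write $\pi(v)$ for the probability that the walk visits $v$, and $\pi(x\mid v)$ for the conditional probability that it then ends at $x$.

Initially the tree is a single path. Its leaf has value $0$ and is in the initial configuration. To \textit{insert} a leaf below a node $v$ means to attach to $v$ a new path that ends in this leaf.

On each request, every leaf first serves the request. Then the procedure below is executed, one leaf at a time, for every leaf whose probe has just halted. An inserted leaf starts its probe with the next request.

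\medskip
\begin{algorithm}[H]
\caption{\textsf{update}$(x)$, where $x$ has ancestors $x=v_0,v_1,\ldots,v_m$ and its probe has output $\nu$}
Raise $F(x)$ by $u$, and let $\Delta_\ell$ be the resulting increase of $F(v_\ell)$\;
Using the raised values, call $x$ \textit{fit} if $F(x)-F(v_i)\leq W_i+(\tau_i+2)/\eta_i$ for all $i=1,\ldots,m$\;
Perform at most one of the following mutually exclusive insertions, where $1\leq\ell\leq m$\;
\textit{Branch $(\ell,p)$}, only if $x$ is fit, with probability $u\eta_\ell\nu_\ell(p)$: insert below $v_\ell$ a copy of $x$ with heavy server $\ell$ moved to $p$, and with value $F(x)+\omega_\ell-1/\eta_\ell$\;
\textit{Restart $\ell$}, with probability $\eta_\ell\Delta_\ell$: insert below $v_\ell$ a copy of $x$ with value $F(v_\ell)+\tau_\ell/\eta_\ell$\;
\end{algorithm}
\medskip

Both kinds of insertion preserve the invariant. The next lemma, proved in Appendix~\ref{app_soft}, collects what we need about soft minima. In particular $\Delta_\ell\leq u$, so the probabilities in \textsf{update} add up to at most $m(N+1)u\eta_1=1$.

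\begin{lemma}\label{lem_soft}
\begin{enumerate}
\item Let $\pi$ denote the probabilities just after the raise in \textsf{update}$(x)$. Then $0\leq\Delta_\ell\leq\Delta_0=u$ and $\pi(v_\ell)\Delta_\ell\leq\Delta_m$ for all $\ell\geq0$. Before the raise, the probability of $x$ was at most $e\,\pi(x)$.
\item Inserting a leaf of value $F(v)+g$ below a node $v$ on level $\ell$ increases no value, and it lowers the value of the root by at most $\pi(v)e^{-\eta_\ell g}/\eta_\ell$. Here $F(v)$ and $\pi(v)$ are taken before the insertion.
\item Suppose a raise or an insertion changes the value of the root by $\pm\Delta$. Then the old and the new distribution on leaves have a coupling in which, for every $\ell=1,\ldots,m$, the two leaves have different ancestors on level $\ell-1$ with probability at most $\eta_\ell\Delta$.
\end{enumerate}
\end{lemma}

The real algorithm keeps a \textit{current leaf} and copies the positions of all its servers. After every raise and every insertion, it switches the current leaf according to the coupling in Lemma~\ref{lem_soft}, using fresh randomness. Thus, conditioned on the whole evolution of the tree, the current leaf always has distribution $\pi$.

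\subsection{Analysis}

Fix a finite request sequence. The number of leaves at most doubles with each request, so there are boundedly many updates. The cost of the real algorithm will be proportional to the total variation of the root's value. We first show that this value moves almost only upwards.

\begin{lemma}\label{lem_insert}
In one update, let $I=\Delta_m$ be the increase of the root's value caused by the raise, and let $D$ be the decrease caused by the insertion, if there is one. Conditioned on the past, $\E[D]\leq2\varepsilon I$.
\end{lemma}

\begin{proof}
All values and probabilities are taken just after the raise. By the first two parts of Lemma~\ref{lem_soft}, restart $\ell$ contributes at most
\[\eta_\ell\Delta_\ell\cdot\pi(v_\ell)e^{-\tau_\ell}/\eta_\ell\leq\varepsilon2^{-\ell}I\]
to $\E[D]$. Now suppose that $x$ is fit, and put $g_i=F(x)-F(v_i)$. The branches $(\ell,p)$ for a fixed $\ell$ have total probability at most $u\eta_\ell N$, so they contribute at most
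\begin{equation}\label{eqn_branch}
uN\,\pi(v_\ell)\,e^{-\eta_\ell g_\ell}\,e^{1-\eta_\ell\omega_\ell}.
\end{equation}
We have $-\ln\pi(x\mid v_\ell)=\sum_{i=1}^\ell\eta_i(g_i-g_{i-1})=\eta_\ell g_\ell+\sum_{i<\ell}(\eta_i-\eta_{i+1})g_i$. Using fitness and then~\eqref{eqn_rates},
\begin{align*}
\ln\frac{\pi(v_\ell)e^{-\eta_\ell g_\ell}}{\pi(x)}=\sum_{i<\ell}(\eta_i-\eta_{i+1})g_i&\leq\sum_{i<\ell}(\eta_i-\eta_{i+1})W_i+\sum_{i<\ell}(\tau_i+2)\\
&\leq\eta_\ell\omega_\ell-\ln N-\tau_\ell-2.
\end{align*}
So~\eqref{eqn_branch} is at most $u\pi(x)e^{-\tau_\ell}\leq\varepsilon2^{-\ell}I$. Summing both bounds over $\ell$ finishes the proof.
\end{proof}

Next we compare the root's value with the optimum. Branches let the tree follow the moves of an optimal solution. Restarts let it recover when the leaf that follows this solution has become unfit.

\begin{lemma}\label{lem_opt}
The expected final value of the root is at most $(1+1/N)\cdot\OPT$.
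\end{lemma}

\begin{proof}
Fix an optimal solution, and let $y_1,\ldots,y_m$ be the current positions of its heavy servers. It serves each request before the updates for that request take place. We maintain a \textit{marker} on a node of the tree, initially the only leaf. For a node $v$ on level $i\geq0$, let $\mathrm{dist}(v)$ be the total weight of the heavy servers $\ell>i$ whose common position in the leaves below $v$ differs from $y_\ell$. If the marker is on $v$, define
\[\Psi=\begin{cases}F(v)+\mathrm{dist}(v)&\text{if }i=0,\\ F(v)+\mathrm{dist}(v)+W_i+(\tau_i+1)/\eta_i&\text{if }i\geq1.\end{cases}\]
Initially $\Psi=0$, and the root's value is always at most $\Psi$. A move of the optimal solution increases $\Psi$ by at most the cost of the move. An execution of \textsf{update}$(x)$ does not affect $\Psi$ unless the marker is on one of $v_0,\ldots,v_m$, and an insertion never increases $\Psi$ while the marker stays in place. We distinguish four cases.
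\begin{enumerate}
\item \textit{The marker is on $v_i$ with $i\geq1$.} The raise adds $\Delta_i$ to $\Psi$. If restart $i$ is performed, move the marker to the new leaf. The distance of this leaf is at most $\mathrm{dist}(v_i)+W_i$, so $\Psi$ drops by at least $1/\eta_i$. This happens with probability $\eta_i\Delta_i$, so $\Psi$ does not increase in expectation.
\item \textit{The marker is on $x$, and $x$ is not fit.} The raise adds $u$. Move the marker to an ancestor $v_i$ at which the fitness condition fails. Then $\Psi$ drops by at least $1/\eta_i\geq u$.
\item \textit{The marker is on $x$, $x$ is fit, and the optimal solution paid less than $\theta$ between the first and last request of the probe run that just ended.} The raise adds $u$, and property (b) gives $\sum_\ell\nu_\ell(y_\ell)\geq1$. If a branch $(\ell,y_\ell)$ is performed, move the marker to the new leaf. Such a branch requires $\nu_\ell(y_\ell)>0$, and hence $x_\ell\neq y_\ell$. So the value grows by $\omega_\ell-1/\eta_\ell$ while the distance falls by $\omega_\ell$. The expected drop of $\Psi$ is $\sum_\ell u\nu_\ell(y_\ell)\geq u$.
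\item \textit{The marker is on $x$, $x$ is fit, and the optimal solution paid at least $\theta$ during that run.} The marker stays, and $\Psi$ grows by $u$.
\end{enumerate}
The marker enters a leaf only when that leaf is created. Hence the runs in the last case occupy disjoint time intervals, and there are at most $\OPT/\theta$ of them. Altogether, the expected final value of $\Psi$ is at most $(1+u/\theta)\OPT\leq(1+1/N)\OPT$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_main}]
Let $V=\sum I+\sum D$, where the sums range over all updates. The final value of the root is $\sum I-\sum D$. By Lemmas~\ref{lem_insert} and~\ref{lem_opt},
\begin{equation}\label{eqn_variation}
\E[V]\leq\frac{1+2\varepsilon}{1-2\varepsilon}\left(1+\frac1N\right)\OPT=\left(1+O\left(\frac1{\ln N}\right)\right)\OPT.
\end{equation}
Now condition on the evolution of the tree. By the invariant, the real heavy server $\ell$ moves only when the ancestor of the current leaf on level $\ell-1$ changes. By the third part of Lemma~\ref{lem_soft}, the heavy servers therefore pay at most $\sum_\ell\omega_\ell\eta_\ell V=cV$ in expectation.

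For the light servers, cut the execution at every switch of the current leaf and at every raise of the current leaf's value. Between two cuts, the light servers follow a single probe run and pay at most $C\theta$. A switch costs them at most $k\theta$. The expected number of switches is at most $\eta_1V\leq V/u$. By the first part of Lemma~\ref{lem_soft}, a given raise concerns the current leaf with probability at most $e\,\pi(x)\leq eI/u$. So the expected number of cuts is at most $4V/u$.

The expected total cost is thus at most
\[\left(c+\frac{4(C+k)\theta}{u}\right)\E[V]+(C+k)\theta.\]
Finally, $\theta/u=m(N+1)\eta_1\omega_1\leq m(N+1)a_m=O(k^3N^2)$. The proposition follows from~\eqref{eqn_variation} and the bound on $c$ in Lemma~\ref{lem_rates}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_upper}]
Take $b=\lfloor\log_2\ln k\rfloor$ and the probe of Lemma~\ref{lem_probes}. By~\eqref{eqn_growth}, its width satisfies $\ln N=\kappa2^b+O(1)$, and so $N=O(k^\kappa)$. Since $\lambda<1/2$, its cost is $\exp(O(\sqrt k))$ in both problems. Proposition~\ref{prop_main} gives the competitive ratio
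\[2^{k-b}\left(\kappa2^b+O(b)\right)+\exp(O(\sqrt k))=\kappa2^k\left(1+O\left(\frac{\log\log k}{\log k}\right)\right).\qedhere\]
\end{proof}

\section{Concluding Remarks}

Our lower bound uses widely separated weights and our upper bound allows all weights, so widely separated weights are asymptotically the hardest. The two ratios can also be written as $(1+o(1))\ln n_k$ and $(1+o(1))\ln s_k$. Chiplunkar and Vishwanathan~\cite{CV} showed that $s_k-1$ is the optimal ratio of memoryless algorithms for weighted $k$-server against adaptive online adversaries. The randomized ratio of the generalized problem is thus asymptotically the logarithm of that number, much as $H(k)$ is asymptotically the logarithm of $k$ in paging.

We have not determined the lower-order terms, and our error terms say nothing useful about small $k$. Our tree can also grow exponentially with the number of requests. It would be interesting to reach the same ratio with memory bounded in terms of $k$ and the weights.

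\appendix

\section{Set-system Construction}\label{app_setsystem}

\begin{proof}[Proof of Lemma~\ref{lem_split}]
Write $d=d_\ell\geq2$. For the weighted problem we follow~\cite{BEK}. Partition $P$ into a set $Z=\{z_1,\ldots,z_d\}$ and sets $R_1,\ldots,R_d$ of size $\lfloor n_{\ell-1}/2\rfloor$, and put $P^j=(Z\setminus\{z_j\})\cup R_j$. Each $P^j$ has $n_{\ell-1}$ points. These sets have union $P$ and empty intersection, which gives the third and the first property. The second property holds because $z_j\in P^i$ for $i\neq j$.

For the generalized problem, let $M_\ell=\{z_1,\ldots,z_d\}$ and cut the list $P$ into $d$ lists of length $s_{\ell-1}=d-1$. Obtain $P^j$ from the $j$'th list by giving its tuples the $d-1$ different points of $M_\ell\setminus\{z_j\}$ as their $\ell$'th coordinates. The servers $i>\ell$ cover $P$ if and only if they cover some $P^j$. Server $\ell$ at $z_j$ covers exactly the bundles $P^i$ with $i\neq j$. All three properties follow.
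\end{proof}

\section{Analysis of the Least Load}\label{app_load}

\begin{proof}[Proof of Lemma~\ref{lem_load}]
Put
\[L=\ln d-3\ln\ln d,\qquad T=\frac{(\rho+L)^2}{L},\qquad\sigma=\frac{\rho^2}{L},\qquad\zeta=\sqrt{\sigma T}.\]
Then $T$ and $\zeta$ are $O(\ln d)$, and $(\sqrt T-\sqrt\sigma)^2=L$. A sum of $i$ exponential variables is at most $\sigma$ with probability $\Pr[\mathrm{Poisson}(\sigma)\geq i]\geq e^{-\sigma}\sigma^i/i!$. Therefore
\[\Pr[S_1\leq\sigma]\geq\sum_{i\geq0}\frac{e^{-T}T^i}{i!}\cdot\frac{e^{-\sigma}\sigma^i}{i!}=e^{-L}\sum_{i\geq0}\left(\frac{e^{-\zeta}\zeta^i}{i!}\right)^2\geq\frac{e^{-L}}{4(2\zeta+1)}=\Omega\left(\frac{\ln^2d}{d}\right).\]
The last inequality is Cauchy--Schwarz: by Markov's inequality, a Poisson$(\zeta)$ variable has at least half of its mass on the at most $2\zeta+1$ integers in $[0,2\zeta]$.

The minimum of the $S_j$ is at most $\sigma$ unless $S_2,\ldots,S_d$ all exceed $\sigma$, and it is always at most $S_1$. Since $\E[S_1]=T$, we get $\phi(d,T)\leq\sigma+Te^{-\Omega(\ln^2d)}\leq\sigma+1/d$ for large $d$. As $\rho\geq1/2$,
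\[\frac{T}{1+\phi(d,T)/\rho}\geq\frac{T}{(1+\sigma/\rho)(1+2/d)}=\frac{\rho+L}{1+2/d}\geq\rho+L-1.\qedhere\]
\end{proof}

\section{Probe Construction}\label{app_probes}

We prove Lemma~\ref{lem_probes}, with the servers numbered $1,\ldots,k$. A short $1$-probe of width $2$ and cost $2$ serves requests with server $1$ until it has seen two requests $r,r'$ with $r_1\neq r'_1$. It then outputs the indicator function of $\{r_i,r'_i\}$ as $\nu_i$. Property (b) holds because a solution that never moves cannot serve both requests with server $1$.

From here we alternate two steps: a short $\ell$-probe yields a long one, and a long $\ell$-probe yields a short $(\ell+1)$-probe. In the second step, to \textit{run the probe at $p$} means to move server $\ell+1$ to $p$ and feed the long $\ell$-probe only the requests that this server does not serve. The output of such a run has $\nu_{\ell+1}(p)=0$. Runs are always executed one after another, so the amounts that a solution pays in different runs add up to at most its total cost.

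\begin{proof}[Proof of Lemma~\ref{lem_probes} for the weighted problem]
In every probe below, all the $\nu_i$ equal the indicator function of one set of requested points, and we regard this set as the output. The $\ell$-probes will have width $n_\ell$. This holds for the short $1$-probe.

\textit{From short to long.} Run the short $\ell$-probe $t=2(2k)^{n_\ell}\lceil w_{\ell+1}/w_\ell\rceil$ times, with outputs $B_1,\ldots,B_t$. We extract a core, as in proofs of the sunflower lemma~\cite{ALWZ}. Let $J(B)=\{j:B\subseteq B_j\}$, and output an inclusion-maximal set $B$ with $|J(B)|\geq t(2k)^{-|B|}$. Such a set exists because the empty set satisfies the inequality. It is contained in some $B_j$, so $|B|\leq n_\ell$.

By maximality, each point outside $B$ lies in $B_j$ for fewer than $|J(B)|/(2k)$ indices $j\in J(B)$. Suppose a solution costs less than $w_{\ell+1}$ and none of its positions $y_i$, $i>\ell$, lies in $B$. Then at least $|J(B)|/2\geq w_{\ell+1}/w_\ell$ of the sets $B_j$ contain none of these positions. The solution pays at least $w_\ell$ in each of the corresponding runs, a contradiction. This step multiplies the cost of the probe by at most $4(2k)^{n_\ell}$.

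\textit{From long to short.} Run the long $\ell$-probe once. As long as the outputs obtained so far have a common point $p$, run the probe at $p$; the new output does not contain $p$. After at most $n_\ell+1$ runs in all, the outputs have empty intersection. Choose a minimal nonempty subfamily with empty intersection, and output its union $B$.

The bound on $|B|$ is a classical one (cf.~\cite{EG}). Let the subfamily have $h$ members. If $h=1$, then $B$ is empty. Otherwise, by minimality, each member misses some point that lies in all the other members. Every member contains $h-1$ of these $h$ distinct points, so
\[|B|\leq h+h(n_\ell-h+1)=h(n_\ell+2-h)\leq\left\lfloor(n_\ell+2)^2/4\right\rfloor=n_{\ell+1}.\]
If a solution costs less than $w_{\ell+1}$, then some member of the subfamily does not contain $y_{\ell+1}$. By property (b) for its run, this member contains $y_i$ for some $i>\ell+1$, and so does $B$. This step turns cost $C$ into at most $(n_\ell+1)(C+1)$.

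Since $n_{\ell+1}\geq2n_\ell$, the logarithm of the final cost is $O(\sum_{\ell\leq b}n_\ell\log k)=O(n_b\log k)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem_probes} for the generalized problem]
Let $\delta=2^{-b-1}$. In each step, $N$ and $C$ denote the width and the cost of the given probe.

\textit{From short to long.} Run the short $\ell$-probe $t=\lceil w_{\ell+1}/(\delta w_\ell)\rceil$ times, and output the sum of the outputs divided by $(1-\delta)t$. A solution of cost less than $w_{\ell+1}$ pays $w_\ell$ or more in fewer than $\delta t$ runs, so property (b) holds. The new width is $N/(1-\delta)$, and the new cost is at most $2C/\delta$.

\textit{From long to short.} Run the long $\ell$-probe once, with output $\nu^0$, and write $f=\nu^0_{\ell+1}$. For each of the at most $N/\delta$ points $p$ with $f(p)>\delta$, run the probe at $p$, with output $\nu^p$. For $i>\ell+1$, output
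\[\nu_i=\frac1{1-\delta}\left(\nu^0_i+\sum_{p:\,f(p)>\delta}f(p)\,\nu^p_i\right).\]
Consider a solution of cost less than $w_{\ell+1}$, and let $p=y_{\ell+1}$. The first run gives $\sum_{i>\ell+1}\nu^0_i(y_i)\geq1-f(p)$, which suffices if $f(p)\leq\delta$. Otherwise the run at $p$ gives $\sum_{i>\ell+1}\nu^p_i(y_i)\geq1$, which supplies the missing $f(p)$. The new width is $N(N+1)/(1-\delta)$, and the new cost is at most $(N/\delta+1)(C+1)$.

By induction, the long $\ell$-probe has width at most $(1-\delta)^{-(2^{\ell+1}-2)}s_\ell$. For $\ell\leq b$ this is at most $(1-\delta)^{-(1/\delta-1)}s_\ell\leq3s_\ell$. Each of the $b$ levels multiplies the cost by $O(s_b/\delta^2)=\exp(O(2^b))$.
\end{proof}

\section{Rates and Soft Minima}\label{app_soft}

\begin{proof}[Proof of Lemma~\ref{lem_rates}]
Write $c_j=\sum_{i\leq j}\eta_i\omega_i$. By summation by parts, inequality~\eqref{eqn_rates} at index $j$ is equivalent to
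\[\eta_jW_j-c_{j-1}\geq a_j.\]
We add one rate at a time. After each step the rates are non-increasing and satisfy these inequalities, with equality at the last index. Start with $\eta_1=a_1/\omega_1$.

In step $\ell\geq2$, first set $\eta_\ell=(a_{\ell-1}+c_{\ell-1})/W_\ell$. The equality at index $\ell-1$ gives
\[a_{\ell-1}+c_{\ell-1}=\eta_{\ell-1}(W_{\ell-1}+\omega_{\ell-1})\leq\eta_{\ell-1}W_\ell,\]
so $\eta_\ell\leq\eta_{\ell-1}$. Then add $\gamma=(\tau_\ell+2)/\omega_\ell$ to each of $\eta_1,\ldots,\eta_\ell$. This increases $\eta_jW_j-c_{j-1}$ by $\gamma\omega_j$. Hence the earlier inequalities remain true, and equality now holds at index $\ell$.

Let $A_\ell$ be the value of $a_\ell+c_\ell$ at the end of step $\ell$, and let $A_0=\ln N$. Since $\omega_\ell\leq W_\ell\leq\ell\omega_\ell$, for every $\ell\geq1$ we have
\[A_\ell=\left(1+\frac{\omega_\ell}{W_\ell}\right)A_{\ell-1}+\left(1+\frac{W_\ell}{\omega_\ell}\right)(\tau_\ell+2)\leq2A_{\ell-1}+(\ell+1)(\tau_\ell+2).\]
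Thus $c\leq A_m\leq2^m\left(\ln N+\sum_{\ell\geq1}2^{-\ell}(\ell+1)(\tau_\ell+2)\right)$, and the series is $O(\ln\ln N)$. Finally, $\eta_1=a_1/\omega_1+\sum_{\ell=2}^m(\tau_\ell+2)/\omega_\ell\leq a_m/\omega_1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem_soft}]
We use two identities. First, put $\eta_{m+1}=0$. For a node $v$ on level $h<m$ with ancestors $v_{h+1},\ldots,v_m$, the definition of $\pi$ gives
\begin{equation}\label{eqn_logpi}
-\ln\pi(v)=\eta_{h+1}F(v)-\sum_{j>h}(\eta_j-\eta_{j+1})F(v_j).
\end{equation}
Second, suppose the value of a single child $v_{j-1}$ of a node $v_j$ on level $j$ changes by $\Delta_{j-1}\geq0$ in absolute value. Then $F(v_j)$ changes in the same direction by an amount $\Delta_j$ with
\begin{equation}\label{eqn_change}
e^{\eta_j\Delta_j}-1=\pi(v_{j-1}\mid v_j)\left(e^{\eta_j\Delta_{j-1}}-1\right),
\end{equation}
where $\pi$ is evaluated at the higher values, that is, after a raise or before an insertion.

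\textit{Part 1.} By~\eqref{eqn_change} and the concavity of the logarithm, $\pi(v_{j-1}\mid v_j)\Delta_{j-1}\leq\Delta_j\leq\Delta_{j-1}$. Chaining these inequalities gives the first two claims. By~\eqref{eqn_logpi}, the raise increases $-\ln\pi(x)$ by at most $\eta_1u\leq1$.

\textit{Part 2.} Let $v=v_\ell,\ldots,v_m$ be the path from $v$ to the root, let $\Delta_j$ be the decrease of $F(v_j)$, and put $\xi_j=(e^{\eta_j\Delta_j}-1)/\eta_j$. All nodes on the inserted path have value $F(v)+g$, so $\xi_\ell=e^{-\eta_\ell g}/\eta_\ell$. The quantity $(e^{\eta\Delta}-1)/\eta$ is non-decreasing in $\eta$, and the rates are non-increasing. Hence~\eqref{eqn_change} gives $\xi_j\leq\pi(v_{j-1}\mid v_j)\,\xi_{j-1}$ for $j>\ell$. It follows that $\Delta_m\leq\xi_m\leq\pi(v)\,\xi_\ell$.

\textit{Part 3.} Increase the value of a leaf $x$ continuously at unit speed. Each ancestor $v$ of $x$ then gains value at speed $\pi(x\mid v)$, and all other values stay fixed. In particular, the root gains value at speed $\pi(x)$. In~\eqref{eqn_logpi} all the coefficients $\eta_j-\eta_{j+1}$ are non-negative. So the only node on level $\ell-1$ that can lose probability is the ancestor $v$ of $x$, and it does so at speed at most
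\[\pi(v)\,\eta_\ell\,\pi(x\mid v)=\eta_\ell\,\pi(x).\]
Integrating, the old and the new distribution on level $\ell-1$ are at total variation distance at most $\eta_\ell\Delta$. The same holds for an insertion, which is the reverse of raising the new leaf's value to $+\infty$.

It remains to realize these distances on all levels at once. Given two distributions $\pi,\pi'$ on the leaves, match as much of their mass as possible at each leaf. Then match as much of the remaining mass as possible below each node on level $1$, and continue in this way up to the root. In the resulting coupling, both leaves lie below a node $v$ with probability $\min(\pi(v),\pi'(v))$, for every $v$. On each level, the ancestors of the two leaves therefore differ with probability equal to the total variation distance on that level.
\end{proof}

\end{document}
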